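\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Distinguishing arbitrary measures by the sceneries of their planar Brownian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar Brownian images of any two probability measures on $[0,1]$ have mutually singular laws unless, up to reflection, their magnifications at a random point have asymptotically the same distribution along a set of scales of density one. No regularity is assumed. As a consequence, lattice self-similar measures of dimension less than one can be distinguished from non-lattice ones, whatever the weights and overlaps. The same holds for self-similar sets without dimension drop. For Frostman measures, we also obtain an optimal form of Troscheit's correlation criterion.
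\end{abstract}

\maketitle

\section{Introduction}

Throughout, $W$ is a standard planar Brownian motion. It sends a probability measure $\mu$ on $[0,1]$ to a random measure $W_*\mu$, and a compact set $K\subseteq[0,1]$ to a random set $W(K)$. Hochman asked whether a single image is enough to tell a homogeneous self-similar time set from an inhomogeneous one, that is, whether the two image laws are mutually singular, see~\cite{Tro}.

Troscheit~\cite{Tro} studied this question for \emph{$s$-Frostman} measures, which satisfy $\mu(I)\leq C|I|^s$ for all intervals $I$, where $0<s<1$. He introduced the \emph{correlation profile}
\[
 H_\mu^s(t)=e^{2st}\,\E\,(W_*\mu\times W_*\mu)\{(x,y):|x-y|<e^{-t}\}.
\]
His main theorem says that two $s$-Frostman measures have singular image laws if the difference of their profiles does not tend to zero. Under the open set condition, he deduced that lattice and non-lattice self-similar sets, and their natural measures, can be distinguished.

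The profile is a second moment. It is governed by the places where $\mu$ is heaviest, and for a multifractal measure these carry almost none of the mass. We replace it by the whole distribution of the magnifications of $\mu$ at a typical point, and remove all hypotheses on the measures.

\subsection{Distinguishing image measures}
Put $\varphi(x)=(1-|x|)_+$. Let $\cM_d$ be the space of Radon measures on $\R^d$ whose support contains $0$, with proportional measures identified. We normalise by $M(\varphi)=1$ and use the vague topology, which makes $\cM_d$ Polish. Let $Z_uM$ and $\check M$ be the images of $M$ under $x\mapsto e^ux$ and $x\mapsto-x$. The \emph{scenery} of $\mu$ at a point $x$ of its support is
\[
 \mu_{x,u}=Z_u\bigl(\mu(x+\cdot)\bigr)\in\cM_d .
\]
For a probability measure $\mu$ on $[0,1]$, let $P_u^\mu$ be the law of $\mu_{t,u}$, reflected with probability $1/2$, when $t$ has law $\mu$.

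\begin{theorem}\label{thm:main}
Let $\mu_1$ and $\mu_2$ be arbitrary Borel probability measures on $[0,1]$. If some bounded continuous $F\colon\cM_1\to\R$ satisfies
\begin{equation}\label{eq:separation}
 \limsup_{T\to\infty}\frac1T\int_0^T\bigl|P_u^{\mu_1}(F)-P_u^{\mu_2}(F)\bigr|\dd u>0,
\end{equation}
then $\Law(W_*\mu_1)\perp\Law(W_*\mu_2)$.
\end{theorem}

In particular, two uniformly scaling measures are distinguished whenever their symmetrised tangent distributions differ. All self-conformal measures on the line are uniformly scaling~\cite{BKPW}.

\medskip\noindent\textbf{Self-similar measures.}
By an IFS we mean a finite family $\{S_i\}$ of similarities of $[0,1]$ into itself, with ratios $r_i\in(0,1)$. Its self-similar measures are the solutions of $\mu=\sum_ip_i(S_i)_*\mu$ for positive probability vectors $(p_i)$. The IFS is \emph{lattice with span $\ell$} if the numbers $\log r_i$ generate $\ell\mathbb Z$. We consider pairs of IFSs such that
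\begin{equation}\label{eq:pair}
 \text{the first is lattice with span $\ell$, and the second has a ratio $r$ with }\log r\notin\ell\mathbb Q.
\end{equation}
Every non-lattice IFS has such a ratio.

\begin{corollary}\label{cor:measures}
Let $\mu_1$ and $\mu_2$ be self-similar measures of two IFSs satisfying \eqref{eq:pair}, with arbitrary weights and overlaps. If $0<\dim_{\mathrm H}\mu_1<1$, then $\Law(W_*\mu_1)\perp\Law(W_*\mu_2)$.
\end{corollary}

The upper bound on the dimension cannot be dropped, since Lebesgue measure is self-similar for IFSs of both types.

\medskip\noindent\textbf{The correlation profile.}
Theorem~\ref{thm:main} disregards sets of scales of density zero, so it does not formally contain \cite[Theorem~1.1]{Tro}. Our next result does, and it identifies the size of the profile differences that force singularity. Write
\[
 \Delta=H_{\mu_1}^s-H_{\mu_2}^s,\qquad \Delta^*(t)=\Delta(t)-4^{s-1}\Delta(t-\log2).
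\]

\begin{theorem}\label{thm:profile}
Let $0<s<1$. If $\mu_1$ and $\mu_2$ are $s$-Frostman probability measures on $[0,1]$ and
\begin{equation}\label{eq:square}
 \int_1^\infty e^{2st}\Delta^*(t)^2\dd t=\infty,
\end{equation}
then $\Law(W_*\mu_1)\perp\Law(W_*\mu_2)$. For every $s$, this becomes false if the integrand is multiplied by any positive measurable function tending to infinity, even for $s$-Ahlfors regular measures.
\end{theorem}

Profiles are bounded and uniformly continuous~\cite[Section~2]{Tro}. Hence, if \eqref{eq:square} fails, then $\Delta^*\to0$, and $\Delta\to0$ because $4^{s-1}<1$. This recovers Troscheit's criterion. For $s<2/3$ we have $2^s4^{s-1}<1$, so $\Delta^*$ may be replaced by $\Delta$ in \eqref{eq:square}. For $s\geq2/3$ it may not, see Section~\ref{sec:profile}.

\subsection{Distinguishing image sets}
The similarity dimension $s$ of an IFS is defined by $\sum_ir_i^s=1$, and the natural measure has weights $r_i^s$. The attractor $K$ has \emph{no dimension drop} if $\dim_{\mathrm H}K=s$.

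\begin{theorem}\label{thm:sets}
Let $K_1$ and $K_2$ be attractors with no dimension drop, with dimensions in $(0,1)$ and natural measures $\mu_1$ and $\mu_2$. There is a single Borel map that sends $W(K_i)$ to $W_*\mu_i$ almost surely, for $i=1,2$. Consequently, if the IFSs satisfy \eqref{eq:pair}, then
\[
 \Law(W(K_1))\perp\Law(W(K_2)).
\]
\end{theorem}

For $s<1$, there is no dimension drop under exponential separation~\cite{Hoc14}. By the recent preprints \cite{OAI,KK}, it is enough that the IFS has no exact overlaps. Our proofs use neither result.

Our criteria are sufficient but not necessary. For instance, the uniform measures on $[0,1]$ and $[0,1/2]$ have the same limiting sceneries, yet their images are distinguished by the Wiener sausage, see \cite[Section~1.3]{Tro}. We do not know whether the average over $u$ can be removed from \eqref{eq:separation}, or whether the separation of sets persists under dimension drop.

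\subsection{Related literature}
The closest work is~\cite{Tro}. We borrow three of its ideas: the four-point expansion behind Section~\ref{sec:profile}, the comparison of $S_iS_j$ with $S_jS_i$ to detect a lattice, and the recovery of cylinder weights from areas of neighbourhoods. An earlier inverse problem for Brownian occupation measures was solved by Pemantle, Peres, Pitman and Yor~\cite{PPPY}.

Statistics of sceneries were developed by M\"orters and Preiss~\cite{MPr}, Furstenberg~\cite{Fur}, Gavish~\cite{Gav} and Hochman~\cite{Hoc10}, among others. Lemma~\ref{lem:structure} is known in that theory. We include a proof, based on the local entropy averages of Hochman and Shmerkin~\cite{HS}. Testing against complex exponentials with null frequencies, as in Section~\ref{sec:inversion}, goes back to Calder\'on's work on the conductivity problem~\cite{Cal}. Standard facts about Brownian motion can be found in~\cite{MP}.

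\subsection{Proof strategy and organisation}
Section~\ref{sec:scenery} describes the limits $M$ of the sceneries of an arbitrary time measure. In Section~\ref{sec:image} we show that non-singular image laws have the same planar scenery statistics. The limiting planar scenery is the Brownian image of $M$, except when $M$ is Lebesgue measure.

The main step, in Section~\ref{sec:inversion}, recovers the law of $M$ from the law of its Brownian image. The method of moments is unavailable, as the masses of $M$ may have infinite variance. If the path had a very large drift, its image would be a stretched copy of $M$. A real drift is exponentially unlikely, but the complex drift $(ia,a)$ has zero Cameron--Martin cost. We construct bounded test functions, holomorphic in one coordinate, that produce such a drift.

Section~\ref{sec:selfsimilar} treats self-similar measures and sets. Section~\ref{sec:profile} proves Theorem~\ref{thm:profile} and is independent of the rest, apart from the following elementary fact. If the two image laws are not mutually singular, there is a probability measure $\Lambda$ with
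\begin{equation}\label{eq:common}
 \Lambda\leq C\Law(W_*\mu_i),\qquad i=1,2.
\end{equation}

\section{Sceneries of time measures}\label{sec:scenery}

Write $m_\rho(\mu,x)=\int\varphi((y-x)/\rho)\dd\mu(y)$ and $m_\rho(M)=m_\rho(M,0)$. Every probability measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{eq:doubling}
 \int\frac{m_{L\rho}(\mu,x)}{m_\rho(\mu,x)}\dd\mu(x)\leq CL^d,\qquad\rho>0,\ L\geq1.
\end{equation}
To see this, tile $\R^d$ by cubes $I$ of diameter $\rho/2$. On $I$ the denominator is at least $\mu(I)/2$, and the numerator is at most the mass of the $L\rho$-neighbourhood of $I$. These neighbourhoods overlap at most $CL^d$ times. By \eqref{eq:doubling}, all scenery distributions form a tight family, under which each $\log m_\rho(M)$ is uniformly integrable.

Fix $\mu$ on $[0,1]$ and a weak limit
\[
 P=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}P_u^\mu\dd u,\qquad T_j\to\infty.
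\]
It is invariant under reflection and under the continuous flow $Z$. By the ergodic theorem,
\begin{equation}\label{eq:alpha}
 \alpha(M)=\lim_{\rho\to0}\frac{\log m_\rho(M)}{\log\rho}=\lim_{\rho\to\infty}\frac{\log m_\rho(M)}{\log\rho}
\end{equation}
exists $P$-almost surely, and $0\leq\alpha\leq1$ by \eqref{eq:doubling}. Its mean is the mean of $-\log m_{1/e}(M)$, so telescoping gives
\begin{equation}\label{eq:mean-alpha}
 \int\alpha\dd P=\lim_{j\to\infty}\frac1{T_j}\int-\log m_{e^{-T_j}}(\mu,t)\dd\mu(t).
\end{equation}
We put $d_v(M)=e^vm_{e^{-v}}(M)$, so that $d_v=e^{(1-\alpha)v+o(v)}$ as $v\to\infty$.

\begin{lemma}\label{lem:structure}
For $P$-almost every $M$, either $M=\delta_0$ or
\begin{equation}\label{eq:two-sided}
 M(0,\rho),\ \check M(0,\rho)>0\ \text{ for all }\rho>0,\qquad M(0,\infty)=\check M(0,\infty)=\infty.
\end{equation}
Moreover, $P$-almost every $M$ with $\alpha(M)=1$ is Lebesgue measure $\cL$.
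\end{lemma}

\begin{proof}
In an interval $I$ of length $\rho$, the points $t$ with $\mu[t,t+\rho]<\eps\mu(3I)$ have mass at most $\eps\mu(3I)$. Hence the open set $\{M:M[0,1]<\eps\}$ has probability at most $3\eps$ under each $P_u^\mu$, and under $P$. Thus $M[0,1]>0$ almost surely. The ratio $M\{0\}/m_\rho(M)$ is monotone and stationary in $\log\rho$, hence constant. So $M=\delta_0$ or $M\{0\}=0$, and in the second case $M(0,\infty)>0$.

By invariance, a random variable that $Z_u$ multiplies by $e^u$ almost surely avoids $(0,\infty)$. Apply this to $\inf\{\rho:M(0,\rho)>0\}$ and, when $M(0,\infty)$ is finite, to the least median of $M|_{(0,\infty)}$. Together with symmetry, this gives \eqref{eq:two-sided}.

Now let $\phi\colon\cM_1\to[0,1]$ be continuous, reflection invariant and zero near $\cL$. Translate the dyadic grid by a uniform $\theta\in[0,1]$, and let $I_k(t)$ be the interval of length $2^{-k}$ containing $t$. Put
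\[
 L_k(t)=\log\bigl(2^k\mu(I_k(t))\bigr),\qquad e_k=\E_\mu[L_{k+m}-L_k\mid I_k].
\]
Then $e_k\geq0$ is the entropy, relative to the uniform distribution, of the normalised masses of the $2^m$ subintervals of $I_k$. By Pinsker's inequality we can choose $j$, then $m$, then $c>0$ with the following property. If $t$ lies in the middle half of $I_k(t)$ and $e_k(t)<c$, then $\phi(\mu_{t,u})=0$ for $k+j\leq u/\log2\leq k+j+1$. The first condition has probability $1/2$, so $\phi(\mu_{t,u})\leq(2/c)\E_\theta e_k(t)$ for these $u$.

The differences $L_{k+m}-L_k-e_k$ are bounded in $L^2(\mu)$, and orthogonal when their indices differ by at least $m$. By the proof of \eqref{eq:doubling}, $L_k-\log(\rho^{-1}m_\rho(\mu,\cdot))$ is bounded in $L^1(\mu)$ when $\rho\asymp2^{-k}$. Summing over $k$ gives, for all large $u$ and all $n\geq1$,
\[
 \int\Bigl(\int_0^n\phi(Z_vM)\dd v-C\log d_n(M)\Bigr)_+\dd P_u^\mu(M)\leq C'\sqrt n.
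\]
The integrand is continuous and non-negative, so the bound passes to $P$. Dividing by $n$ shows that the ergodic average of $\phi$ is at most $C(1-\alpha)$. Hence $\phi=0$ almost surely on the invariant set $\{\alpha=1\}$, which proves the last claim.
\end{proof}

Planar Brownian motion is recurrent, so very distant times could contribute to the scenery of the image. The next lemma will exclude this when $\alpha<1$.

Fix a Borel set $\cU\subseteq[0,\infty)$. Choose $u_j$ uniformly in $[0,T_j]$, let $M_j$ have conditional law $P_{u_j}^\mu$, and put $\iota_j=\mathbf1_\cU(u_j)$ and
\[
 \kappa_j=\Bigl(\int_1^\infty m_\rho(M_j)\rho^{-2}\dd\rho\Bigr)^{-1}\in(0,1].
\]
Passing to a subsequence and using Skorokhod's representation, we may assume that $(M_j,\kappa_j,\iota_j)\to(M,\kappa,\iota)$ almost surely.

\begin{lemma}\label{lem:far}
Almost surely on $\{\alpha(M)<1\}$,
\[
 \lim_{L\to\infty}\limsup_{j\to\infty}\int_{|t|>L}\frac{\dd M_j(t)}{|t|}=0.
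\]
\end{lemma}

\begin{proof}
On this event put
\[
 \Xi=\lim_{L\to\infty}\lim_{j\to\infty}\int_L^\infty m_\rho(M_j)\frac{\dd\rho}{\rho^2}
 =\frac1\kappa-\int_1^\infty m_\rho(M)\frac{\dd\rho}{\rho^2}\in[0,\infty].
\]
Since $\int_{|t|}^\infty\varphi(t/\rho)\rho^{-2}\dd\rho=1/(2|t|)$, it suffices to show that $\Xi=0$. By a change of variables, magnification by $e^v$, $v\geq0$, acts on the pairs $(M_j,\kappa_j)$ by the continuous map
\[
 (M,\kappa)\mapsto(Z_vM,\kappa^{(v)}),\qquad\kappa^{(v)}=\frac{\kappa\,d_v(M)}{1+\kappa\int_0^vd_w(M)\dd w}\in[0,1].
\]
The law of $(M,\kappa)$ is therefore invariant under these maps. They replace $\Xi$ by $\Xi/d_v$, and $d_v\to\infty$ when $\alpha<1$. Hence $\Xi\in\{0,\infty\}$, and it remains to show that $\kappa>0$ when $\alpha<1$. We use the identity
\[
 \int_0^n\kappa^{(v)}\dd v=\log\Bigl(1+\kappa\int_0^nd_v\dd v\Bigr).
\]
Dividing by $n$ and letting $n\to\infty$ gives $\E\kappa=\E[(1-\alpha)\mathbf1_{\kappa>0}]$. On the other hand, the right-hand side is at least $\log(\kappa d_n)$. For the pair belonging to $\mu_{t,0}$, this is at least $n+\log m_{e^{-n}}(\mu,t)$. Taking $n=T_j$ and using \eqref{eq:mean-alpha} gives $\E\kappa\geq\E[1-\alpha]$. So $\alpha=1$ almost surely on $\{\kappa=0\}$.
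\end{proof}

\section{Sceneries of image measures}\label{sec:image}

Let $B=(X,Y)$ be a two-sided planar Brownian motion with $B_0=0$, independent of everything else. Let $R_u^\mu$ be the law of $(W_*\mu)_{W_t,u/2}$, where $t$ has law $\mu$ and is independent of $W$. By scaling, $R_u^\mu$ is the law of $B_*M$ when $M$ has law $P_u^\mu$.

\begin{lemma}\label{lem:observable}
Suppose that $\Law(W_*\mu_1)$ and $\Law(W_*\mu_2)$ are not mutually singular. Let $G\colon\cM_2\to\R$ be bounded and continuous, and depend only on the restriction of a measure to some ball $\{|x|\leq L\}$, $L\geq1$. Then $R_u^{\mu_1}(G)-R_u^{\mu_2}(G)\to0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Fix $i$ and $t$ in the support of $\mu_i$, and put $G_{t,u}=G((W_*\mu_i)_{W_t,u/2})$. Let $\mathcal F_\delta$ be generated by the increments of $W$ within distance $\delta$ of $t$. Points are polar, so the rest of the path stays a positive distance from $W_t$. Thus $G_{t,u}$ agrees, for all large $u$, with an $\mathcal F_\delta$-measurable variable. For a bounded random variable $\xi$ it follows that
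\[
 \limsup_{u\to\infty}|\Cov(\xi,G_{t,u})|\leq\|G\|_\infty\bigl\|\E[\xi\mid\mathcal F_\delta]-\E\xi\bigr\|_1.
\]
This tends to zero with $\delta$, by Blumenthal's law. Let $\xi$ be the density of the measure $\Lambda$ in \eqref{eq:common}, evaluated at $W_*\mu_i$. Integrating over $t$ gives
\[
 \iint G(\nu_{x,u/2})\dd\nu(x)\dd\Lambda(\nu)-R_u^{\mu_i}(G)\to0,
\]
and the first term does not depend on $i$.
\end{proof}

We return to the setting of Lemma~\ref{lem:far}. Along a further subsequence, $(M,\iota,B,B_*M_j)$ converges in law to some $(M,\iota,B,N)$. The law of $N$ is a limit of averages of $R_u^\mu$. It is therefore $Z$-invariant, and \eqref{eq:alpha} defines $\alpha(N)$, which lies in $[0,2]$ by \eqref{eq:doubling}.

\begin{proposition}\label{prop:limit}
Almost surely, $\alpha(N)=2\alpha(M)$, and $N=B_*M$ on $\{\alpha(M)<1\}$.
\end{proposition}

\begin{proof}
We have $\mathbb P(|B_t|\leq r)\leq r^2/(2|t|)$. By Lemma~\ref{lem:far} and continuity of $B$, it follows that $B_*M_j\to B_*M$ in probability on $\{\alpha(M)<1\}$. This proves the second claim.

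H\"older continuity of $B$ now gives $\alpha(N)\leq2\alpha(M)$ when $\alpha(M)<1$, and this inequality is trivial when $\alpha(M)=1$. For $\rho<1$ the same Gaussian bound gives
\[
 \E\,m_{\sqrt\rho}(W_*\mu,W_t)\leq C\sum_{0\leq k\leq2+\log_2(1/\rho)}2^{-k}m_{2^k\rho}(\mu,t).
\]
By \eqref{eq:doubling} and Jensen's inequality,
\[
 \E\int\log\frac{m_{\sqrt\rho}(W_*\mu,W_t)}{m_\rho(\mu,t)}\dd\mu(t)\leq\log\bigl(C+C\log(1/\rho)\bigr).
\]
Take $\rho=e^{-T_j}$. Then \eqref{eq:mean-alpha} and its planar counterpart give $\E\alpha(N)\geq2\E\alpha(M)$, which forces equality almost surely.
\end{proof}

\section{Complex drifts and mutual singularity}\label{sec:inversion}

\begin{theorem}\label{thm:inversion}
Let $0<\alpha_0<1$. Let $P$ be a finite measure on $\cM_1$, invariant under $Z$ and reflection, such that almost every $M$ satisfies \eqref{eq:two-sided} and \eqref{eq:alpha} with $\alpha(M)\leq\alpha_0$. Let $\sigma$ be a bounded, reflection invariant Borel function. If
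\[
 \int\sigma(M)\,\E G(B_*M)\dd P(M)=0
\]
for every bounded Borel function $G$ on $\cM_2$, then $\sigma=0$ almost everywhere.
\end{theorem}

\subsection{The test functions}
Choose $\gamma\in(0,1)$ with $1+\gamma>2\alpha_0$. Then choose $\eps>0$, small in terms of $\gamma$, with $(1-\eps)(1+\gamma)>2\alpha_0$. Define
\[
 U(x,y)=(1-ix)^{-\gamma}(1+y^2)^{-1},\qquad\Im x\geq-\tfrac12,\ y\in\R.
\]
Its values lie in the sector $\Sigma=\{z\neq0:|\arg z|\leq\gamma\pi/2\}$. Hence $|N(U)|\geq cN(|U|)$ for every positive measure $N$ that integrates $U$. For $p,q$ in the domain of $U$,
\begin{equation}\label{eq:U}
 |U(p)|\leq C(1+|p-q|)^3|U(q)|,\qquad\E|U(B_t+q)|\leq C(1+|t|)^{-(1+\gamma)/2},
\end{equation}
and $|\nabla U|\leq C|U|$. The last bound in \eqref{eq:U} is $M$-integrable for almost every $M$. We also need, for $0\leq\tau\leq2$,
\begin{equation}\label{eq:negative}
 \Bigl\|\Bigl(\int_{t\geq\tau}|U(B_t-B_\tau)|\dd M(t)\Bigr)^{-1}\Bigr\|_2\leq C\Bigl(\int_{t\geq\tau}\frac{\dd M(t)}{(1+t)^2}\Bigr)^{-1}.
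\end{equation}
Indeed, with $w=(1+t)^{-2}$ we have $(\int w)^2\leq\int|U|\cdot\int w^2/|U|$ and $\|1/U(B_t-B_\tau)\|_2\leq C/w$, so \eqref{eq:negative} follows from Minkowski's inequality.

For $z,z'\in\Sigma$ put
\[
 \Theta(z,z')=\bigl(z^{1+\eps}z'^{\,1-\eps}+z^{1-\eps}z'^{\,1+\eps}\bigr)^{-1}.
\]
This function is holomorphic and homogeneous of degree $-2$. It decreases in each variable on $(0,\infty)^2$, and
\begin{equation}\label{eq:theta}
 \Theta(z,z')=\frac{|zz'|}{zz'}\,\Theta(|z|,|z'|)\,(1+O(\eps)).
\end{equation}

Fix $\chi\in C_c^\infty(1,2)$ with integral one, $g_\pm\in C_c^\infty(1,\infty)$, and $\psi_1,\dots,\psi_n\in C_c^1(\R)$, where $n\geq0$. The entire functions $k_\pm(z)=\int g_\pm(\rho)e^{\rho z}\dd\rho$ satisfy, by integration by parts,
\begin{equation}\label{eq:k}
 |k_\pm(z)|\leq Ce^{\Re z}(1+|\Im z|)^{-8},\qquad\Re z\leq2.
\end{equation}
For a large parameter $a$, put $h=a^{-2+\eps}$ and $r=ah$. For $0\leq\Im x\leq a+\frac12$ and $y\in\R$, define
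\begin{gather*}
 V_0(x,y)=U(x/r,y/r),\qquad V_\pm(x,y)=U(ia-x,y\mp a),\\
 f_\pm(x,y)=a^2\chi\bigl(a(\pm y-a)\bigr)\,k_\pm\bigl(a(\pm y+ix)\bigr).
\end{gather*}
Our test function is
\[
 G_a(N)=N(f_+)N(f_-)\Psi(N),\qquad
 \Psi(N)=\Theta\bigl(N(V_+),N(V_-)\bigr)\prod_{l=1}^n\frac{N(\psi_l(y/r)V_0)}{N(V_0)},
\]
with $G_a(N)=0$ if $N(|U|)=\infty$. It is homogeneous of degree zero. The product of ratios is bounded uniformly in $a$, and $|f_\pm|\leq C_a|U|\leq C_a'|V_\pm|$ on $\R^2$. So $G_a$ is a bounded Borel function on $\cM_2$. Note that $\Psi$ also makes sense for measures on the complex domain above.

We now describe the limiting expectation. Let $U_0(y)=U(i|y|,y)=(1+|y|)^{-\gamma}(1+y^2)^{-1}$ and
\[
 F(M)=\prod_{l=1}^n\frac{M(\psi_lU_0)}{M(U_0)}.
\]
For $\tau=(\tau_+,\tau_-)\in(0,\infty)^2$, let $D_\tau M$ be the image of $M$ under the map that equals $t/\tau_\pm$ for $\pm t\geq0$. Put
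\[
 \zeta_\pm=\int_{\pm t\geq\tau_\pm}U(B_t-B_{\pm\tau_\pm})\dd M(t),\qquad
 \mathrm dw_M(\tau)=\frac{\E\,\Theta(\zeta_+,\zeta_-)}{\tau_+\tau_-}\dd M(\tau_+)\dd\check M(\tau_-).
\]
The measure $w_M$ does not depend on the normalisation of $M$. The variables $\zeta_\pm$ are independent, and replacing $X$ by $-X$ shows that each has the same law as its conjugate. The average of $|zz'|/(zz')$ over the four choices of conjugates is at least $\cos^2(\gamma\pi/2)$. By \eqref{eq:theta} and the choice of $\eps$, the expectation $\E\,\Theta(\zeta_+,\zeta_-)$ is therefore real and strictly positive. Finally, let
\[
 J_a(M)=\int g_+(1/\tau_+)\,g_-(1/\tau_-)\,F(D_\tau Z_{\log(1/h)}M)\dd w_M(\tau).
\]

\subsection{Evaluation of the expectation}

\begin{proposition}\label{prop:drift}
The $w_M$-mass of each compact subset of $(0,1)^2$ is $P$-integrable, and
\[
 \int\bigl|\E G_a(B_*M)-J_a(M)-J_a(\check M)\bigr|\dd P(M)\to0\qquad\text{as }a\to\infty.
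\]
\end{proposition}

\begin{proof}
\emph{Step 1: the shift.} We have $\E G_a(B_*M)=\iint\E\Upsilon(B)\dd M(t_+)\dd M(t_-)$, where
\[
 \Upsilon(B)=f_+(B_{t_+})f_-(B_{t_-})\Psi(B_*M).
\]
This vanishes unless $0,t_+,t_-$ are distinct. Put $b_\pm=\frac12$ if $|t_\pm|>2$ or if $t_\mp$ lies between $0$ and $t_\pm$, and put $b_\pm=0$ otherwise. Let $\eta=(i\eta_1,\eta_2)$ interpolate linearly between the values
\[
 \eta(0)=0,\qquad\eta(t_\pm)=\bigl(i(a+b_\pm),\pm a\bigr),
\]
and be constant beyond the outermost of the three times. With the complex bilinear scalar product,
\begin{equation}\label{eq:CM}
 \E\Upsilon(B)=\E\Bigl[\Upsilon(B+\eta)\exp\Bigl(-\int\dot\eta\cdot\mathrm dB-\frac12\int\dot\eta\cdot\dot\eta\dd t\Bigr)\Bigr].
\end{equation}
In the second coordinate this is the Cameron--Martin formula. In the first, write $X=\xi\eta_1+X^\perp$, where $\xi$ is Gaussian and independent of $X^\perp$. Since $0\leq\eta_1\leq a+\frac12$, the function $\Upsilon$ is holomorphic in $\xi$ on $0\leq\Im\xi\leq1$. It grows at most polynomially there, by \eqref{eq:U}. So we may move the Gaussian integral to the line $\Im\xi=1$. Both sides of \eqref{eq:CM} are integrable, by \eqref{eq:negative} and the bounds in Step~2.

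\emph{Step 2: the negligible pairs.} After the shift, the factor $f_\pm$ becomes
\[
 a^2\chi(\pm aY_{t_\pm})\,k_\pm\bigl(a(\pm Y_{t_\pm}+iX_{t_\pm}-b_\pm)\bigr).
\]
It vanishes unless $\pm aY_{t_\pm}\in[1,2]$, so we may assume $Y_{t_-}<0<Y_{t_+}$. By \eqref{eq:k}, its modulus is at most $Ca^2e^{-ab_\pm}|U(B_{t_\pm})|$.

The exponential in \eqref{eq:CM} has one factor for each of the two linear pieces of $\eta$. A piece joining $0$ to $t_\pm$ contributes a factor of modulus
\[
 \exp\Bigl(\frac{\mp aY_{t_\pm}}{|t_\pm|}+\frac{2ab_\pm+b_\pm^2}{2|t_\pm|}\Bigr)\leq Ce^{ab_\pm/2},
\]
because here $b_\pm=0$ unless $|t_\pm|>2$. A piece joining $t_+$ to $t_-$ contributes at most $\exp((\frac14-4a^2)/(2|t_+-t_-|))\leq1$. By \eqref{eq:U}, we also have $|\Psi((B+\eta)_*M)|\leq Ca^6(\int|U(B_t)|\dd M)^{-2}$. The pairs with $b_++b_->0$ therefore contribute at most
\[
 Ca^{10}e^{-a/4}\,\E\,\frac{\iint|U(B_{t_+})U(B_{t_-})|\dd M(t_+)\dd M(t_-)}{(\int|U(B_t)|\dd M(t))^2}=Ca^{10}e^{-a/4},
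\]
uniformly in $M$.

The remaining pairs lie on opposite sides of $0$. We treat $t_\pm=\pm\tau_\pm$ with $0<\tau_\pm\leq2$, which will give $J_a(M)$. By time reversal, the other order gives $J_a(\check M)$. Now $\dot\eta\cdot\dot\eta=0$. Conditioning on $B_{t_\pm}=p_\pm/a$ turns \eqref{eq:CM} into
\begin{equation}\label{eq:main-term}
 \E\Upsilon(B)=\int_{\R^2\times\R^2}\prod_\pm\Bigl(K_\pm(p_\pm)\frac{e^{-|p_\pm|^2/(2a^2\tau_\pm)}}{2\pi\tau_\pm}\Bigr)\,\E\Psi(\widetilde N)\dd p_+\dd p_-.
\end{equation}
Here $K_\pm(x,y)=\chi(\pm y)k_\pm(\pm y+ix)e^{-(\pm y+ix)/\tau_\pm}$ and $\widetilde N=(B'+\eta)_*M$. The conditioned path $B'$ is obtained from $B$ by adding a function that is linear on $[t_-,0]$ and $[0,t_+]$ and constant outside. By \eqref{eq:k} and Fourier inversion,
\begin{equation}\label{eq:K}
 |K_\pm(p)|\leq Ce^{-1/\tau_\pm}(1+|x|)^{-8}\mathbf1_{|y|\leq2},\qquad\int_{\R^2}K_\pm=2\pi g_\pm(1/\tau_\pm).
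\end{equation}

\emph{Step 3: convergence.} Fix $\tau_\pm$, $p_\pm$ and a typical $M$. In this step constants may depend on them. We claim that
\begin{equation}\label{eq:psi-limit}
 \Psi(\widetilde N)-\Theta(\bar\zeta_+,\bar\zeta_-)\,F(D_\tau Z_{\log(1/h)}M)\to0\quad\text{in probability.}
\end{equation}
For $t\geq t_+$ we have $B'_t+\eta(t)=(ia,a)+p_+/a+B_t-B_{t_+}$. So these times contribute $\bar\zeta_++o(1)$ to $\widetilde N(V_+)$. For $t<t_+$ we have $\eta_2(t)-a\to-\infty$, so their contribution tends to zero in $L^1$ by \eqref{eq:U} and dominated convergence. Thus $\widetilde N(V_+)\to\bar\zeta_+$, and likewise $\widetilde N(V_-)\to\bar\zeta_-$.

Put $y_t=t/(h\tau_\pm)$ for $\pm t\geq0$. Since $\int U_0(y_t)\dd M\geq cm_h(M)$, the claim follows once we show that
\begin{equation}\label{eq:central}
 \E\Bigl|\widetilde N(\psi(y/r)V_0)-\int(\psi U_0)(y_t)\dd M(t)\Bigr|=o(m_h(M)),\qquad\psi\in\{1,\psi_1,\dots,\psi_n\}.
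\end{equation}
For $t\in[t_-,t_+]$ we have $(B'_t+\eta(t))/r=(i|y_t|,y_t)+e_t$, where $e_t=B'_t/r$ is real and $\|e_t\|_4\leq Ca^{-\eps/2}|y_t|^{1/2}$. Distinguishing whether or not $|e_t|\leq(1+|y_t|)/2$, we bound the expected difference of the integrands by
\[
 C\,\E\Bigl[\frac{|e_t|}{1+y_t^2}+\frac{|e_t|^4}{(1+|y_t|)^4}\Bigr]\leq Ca^{-\eps/2}(1+|t|/h)^{-3/2}.
\]
By \eqref{eq:alpha}, its integral is at most $a^{-\eps/2}h^{\alpha(M)+o(1)}=o(m_h(M))$.

For $t\notin[t_-,t_+]$, the first coordinate of $B'_t+\eta(t)$ has imaginary part $a$, so that
\[
 |V_0(x,y)|\leq Cr^\gamma(1+|\Re x|)^{-\gamma}(1+y^2/r^2)^{-1}
\]
at this point. The variables $\Re x$ and $y$ are independent Gaussians of variance $|t-t_\pm|$, and the mean of $y$ has modulus at least one. Hence $\E|V_0|\leq Cr^{1+\gamma}(1+|t|)^{-(1+\gamma)/2}$. These times thus contribute $O(r^{1+\gamma})$ to the first term in \eqref{eq:central}, and $O(h^2)$ to the second. Both are $o(a^{-2\alpha_0})$ by the choice of $\eps$, while $m_h(M)\geq a^{-2\alpha_0}$ for large $a$. This proves \eqref{eq:central}.

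\emph{Step 4: domination.} Constants are again independent of $M$, $\tau_\pm$ and $p_\pm$. By \eqref{eq:U} and the sector property,
\[
 |\widetilde N(V_\pm)|\geq c(1+|p_\pm|)^{-3}z_\pm,\qquad z_\pm=\int_{\pm t\geq\tau_\pm}|U(B_t-B_{t_\pm})|\dd M(t).
\]
So both terms in \eqref{eq:psi-limit} are bounded by $C(1+|p_+|+|p_-|)^6\Theta(z_+,z_-)$, for all $a$. Put $\Phi_\pm(\tau)=\int_{\pm t\geq\tau}t^{-2}\dd M$. By \eqref{eq:negative}, $\|\Phi_\pm(\tau_\pm)/z_\pm\|_2\leq C\tau_\pm^{-2}$. Monotonicity and homogeneity give $\Theta(z_+,z_-)\leq\Theta(\Phi_+,\Phi_-)\max_\pm(\Phi_\pm/z_\pm)^2$, and hence
\[
 \E\,\Theta(z_+,z_-)\leq C(\tau_+\tau_-)^{-4}\,\Theta\bigl(\Phi_+(\tau_+),\Phi_-(\tau_-)\bigr).
\]
The bound \eqref{eq:K} absorbs the powers of $p_\pm$ and $\tau_\pm$. It is therefore enough to prove that
\[
 S(M)=\iint_{(0,2]^2}\tau_+\,\Theta\bigl(\Phi_+(\tau_+),\Phi_-(\tau_-)\bigr)\frac{\dd M(\tau_+)}{\tau_+^2}\frac{\dd\check M(\tau_-)}{\tau_-^2}
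\]
is $P$-integrable. As $\Theta$ is decreasing, the integral over $\tau_-$ is at most $\int_0^\infty\Theta(\Phi_+,x)\dd x=C/\Phi_+$. Thus
\[
 S(M)\leq C\int_{(0,2]}\tau\dd\lambda_M(\tau),\qquad\mathrm d\lambda_M(\tau)=\frac{\dd M(\tau)}{\tau^2\Phi_+(\tau)}.
\]
We have $\lambda_M[1,L)\leq\log(\Phi_+(1)/\Phi_+(L))$. Moreover, $\Phi_+(L)\geq L^{-3}$ for arbitrarily large $L$. Otherwise $M[L,2L)\leq4/L$ for all large $L$, contradicting \eqref{eq:two-sided}. Hence $\liminf_{L\to\infty}\lambda_M[1,L)/\log L\leq3$.

The map $M\mapsto\lambda_M$ commutes with dilations. So the ergodic theorem for non-negative functions gives $\int\lambda_M[1,e)\dd P<\infty$, and the mean of $\lambda_M$ is a finite multiple of $\mathrm d\tau/\tau$. This shows that $S$ is integrable, which implies the first assertion. The second follows from \eqref{eq:main-term}, \eqref{eq:K} and \eqref{eq:psi-limit} by dominated convergence.
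\end{proof}

\subsection{Inversion}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Put $v=\log(1/h)$. The measure $B_*Z_{-v}M$ has the law of $Z_{-v/2}B_*M$, so the hypothesis gives $\int\sigma(M)\,\E G_a(B_*Z_{-v}M)\dd P=0$. Write $g(\tau)=g_+(1/\tau_+)g_-(1/\tau_-)$. By Proposition~\ref{prop:drift} and the invariance assumptions,
\[
 \int\sigma(M)\int g(\tau)F(D_\tau M)\dd w_{Z_{-v}M}(\tau)\dd P(M)\to0\qquad\text{as }v\to\infty.
\]
By the ergodic theorem, $T^{-1}\int_0^Tw_{Z_{-v}M}\dd v$ converges vaguely on $(0,1)^2$ to a measure $\bar w_M$, for almost every $M$. The masses of compact sets are uniformly integrable. Averaging over $v$ gives
\[
 \iint\sigma(M)\,g(\tau)F(D_\tau M)\dd\bar w_M(\tau)\dd P(M)=0.
\]
The functions $g(\tau)F(M')$ are closed under products. Countably many of them separate the points of $(0,1)^2\times\{M':M'(U_0)<\infty\}$, and $(\tau,M)\mapsto(\tau,D_\tau M)$ is a Borel bijection of this space. By the monotone class theorem, the signed measure $\sigma(M)\dd\bar w_M(\tau)\dd P(M)$ vanishes.

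On the invariant set $\{\bar w_M=0\}$ we have $w_M((0,1)^2)=0$ almost everywhere. But $w_M((0,1)^2)>0$, by \eqref{eq:two-sided} and the positivity of $\E\,\Theta(\zeta_+,\zeta_-)$. So that set is null, and $\sigma=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:separation} holds but the laws are not singular. Let $\cU=\{u:P_u^{\mu_1}(F)>P_u^{\mu_2}(F)\}$. After exchanging the measures if necessary, we find $T_j\to\infty$ such that the limits
\[
 P_i=\lim_j\frac1{T_j}\int_0^{T_j}P_u^{\mu_i}\dd u,\qquad P_i'=\lim_j\frac1{T_j}\int_{\cU\cap[0,T_j]}P_u^{\mu_i}\dd u
\]
exist and $P_1'(F)>P_2'(F)$. We may assume that the constructions of Sections~\ref{sec:scenery} and~\ref{sec:image} apply to both measures along this sequence. Then $P_i'\leq P_i$ is the law of $M$ on the event $\{\iota=1\}$. By Lemma~\ref{lem:observable}, the law of $N$ on this event is the same for $i=1,2$.

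By Proposition~\ref{prop:limit}, the events $\{\alpha(M)\leq\alpha_0\}$ and $\{M=\delta_0\}$ coincide almost surely with $\{\alpha(N)\leq2\alpha_0\}$ and $\{N=\delta_0\}$. Hence $P_1'\{\delta_0\}=P_2'\{\delta_0\}$. Also, for $\alpha_0<1$, the restrictions of $P_1'$ and $P_2'$ to $\{\alpha\leq\alpha_0\}\setminus\{\delta_0\}$ have the same Brownian image. Apply Theorem~\ref{thm:inversion} to the restriction of $P_1+P_2$ to this set, with $\sigma$ the density of $P_1'-P_2'$. Letting $\alpha_0\uparrow1$ shows that $P_1'=P_2'$ on $\{\alpha<1\}$.

By Lemma~\ref{lem:structure}, the remaining mass sits at the single point $\cL$. The total masses agree, so $P_1'=P_2'$, a contradiction.
\end{proof}

\section{Self-similar measures and sets with overlaps}\label{sec:selfsimilar}

For a finite word $w$ we write $S_w$, $r_w$ and $p_w$ for the corresponding compositions and products. Overlaps turn renewal equations into inequalities, which we handle as follows. Let $\vartheta$ be a finitely supported probability measure on $(0,\infty)$, and write $\overline Q(t)=\int_0^\infty Q(t-v)\,\vartheta(v,\infty)\dd v$.

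\begin{lemma}\label{lem:renewal}
Let $Q\colon\R\to(0,\infty)$. Suppose that $\log Q$ is Lipschitz and that $Q-\vartheta*Q$ does not change sign. Then $\overline Q$ is monotone and comparable to $Q$. If $\overline Q(t_n+n)/\overline Q(t_n-n)\to1$, then every locally uniform limit point of $Q(t_n+\cdot)/\overline Q(t_n)$ has all atoms of $\vartheta$ as periods.
\end{lemma}

\begin{proof}
Comparability is clear, and $\overline Q{}'=Q-\vartheta*Q$. A limit point $q$ satisfies $\overline q=1$. Hence $q$ is bounded and $q=\vartheta*q$. The Choquet--Deny lemma \cite[Chapter~XI]{Fel} says that a bounded continuous solution of this equation has the stated periods.
\end{proof}

\subsection{Separation of measures}

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
For $0<\eps<1/4$ and $\rho=\eps e^{-u}$, put
\[
 O_\eps(\mu,u)=\frac1\rho\int\min\{m_\rho(\mu,x),\,m_\rho(\mu,x-e^{-u})\}\dd x.
\]
For probability measures this lies in $[0,1]$ and is Lipschitz in $u$. As a function of $\mu$ it is homogeneous, superadditive and invariant under isometries. It equals $P_u^\mu(F_\eps)$ for the bounded continuous function
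\[
 F_\eps(M)=\int_{-1}^1\varphi(x)\min\Bigl\{1,\frac{m_\eps(M,\eps x-1)}{m_\eps(M,\eps x)}\Bigr\}\dd x.
\]

We first bound $O_\eps(\mu_1,\cdot)$ from below along a progression. Two maps $S_i,S_j$ of the first IFS have distinct fixed points, so $b=|S_{ij}-S_{ji}|$ is a positive constant. The words $w$ with $r_w=e^{-n\ell}$ are prefix-free, and $(S_{wij})_*\mu_1$ is a translate of $(S_{wji})_*\mu_1$ by $\pm be^{-n\ell}$. Superadditivity and the lattice renewal theorem give
\begin{equation}\label{eq:resonance}
 O_\eps(\mu_1,n\ell-\log b)\geq p_ip_j\sum_{r_w=e^{-n\ell}}p_w\geq c>0
\end{equation}
for all large $n$, with $c$ independent of $\eps$.

Suppose that the laws are not singular, and put $Q_k=1+O_\eps(\mu_k,\cdot)$ for $k=1,2$. Superadditivity gives $Q_k\geq\vartheta_k*Q_k$, where $\vartheta_k=\sum_ip_i\delta_{\log(1/r_i)}$ for the respective IFS. So $\overline Q_k$ is monotone and bounded, and converges. By Theorem~\ref{thm:main}, there are $t_n\geq2n$ along which $Q_1(t_n+\cdot)$ and $Q_2(t_n+\cdot)$ have a common limit. By Lemma~\ref{lem:renewal}, this limit has the incommensurable periods $\ell$ and $\log r$, so it is constant. The constant is the Ces\`aro mean of $Q_1$, because $\overline Q_1$ converges. It is at least $1+c$ by \eqref{eq:resonance}. Hence any limit $P$ from Section~\ref{sec:scenery} for $\mu_1$ satisfies
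\begin{equation}\label{eq:lower}
 P(F_\eps)\geq c\qquad\text{for all }\eps.
\end{equation}

By \cite[Theorem~1.1]{BKPW}, the scenery of a self-similar measure at almost every point, restricted to the unit ball, equidistributes for one ergodic distribution. So $\alpha$ is $P$-almost surely constant. By \eqref{eq:mean-alpha} and exact dimensionality~\cite{FH}, it equals $\dim_{\mathrm H}\mu_1<1$. Splitting the integral that defines $F_\eps$ at $|x|=1-2\delta$ gives
\[
 \int_0^1F_\eps(Z_{-v}M)\dd v\leq4\delta^2+\int_0^1\frac{M(e^v[-1-2\eps,-1+2\eps])}{\delta\,M[-\delta\eps,\delta\eps]}\dd v
 \leq4\delta^2+\frac{C\eps\,M[-6,6]}{\delta\,M[-\delta\eps,\delta\eps]}.
\]
The last term tends to zero with $\eps$, since $\alpha(M)<1$. As $\delta$ is arbitrary and $P$ is invariant, $P(F_\eps)\to0$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Reconstruction from the image set}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
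Let $K$ be either attractor, with dimension $s$, natural measure $\mu$ and $p_i=r_i^s$. Let $\langle E\rangle_\rho$ be the closed $\rho$-neighbourhood of $E$, and put $A(\rho)=\E\cL^2(\langle W(K)\rangle_\rho)$. Kac's moment argument gives
\begin{equation}\label{eq:kac}
 \E\bigl[\cL^2(\langle W(K)\rangle_\rho)^2\bigr]\leq2A(\rho)^2.
\end{equation}
Indeed, let $T_x$ be the first time in $K$ at which $|W_t-x|\leq\rho$. By the strong Markov property at $T_x$, the set $\{y:T_x\leq T_y<\infty\}$ has conditional expected area at most $A(\rho)$.

Put $Q(t)=e^{(2-2s)t}A(e^{-t})$. Then $\log Q$ is Lipschitz, because $A(\rho)\leq A(L\rho)\leq L^2A(\rho)$ for $L\geq1$ by Kneser's inequality~\cite{Kne}. Subadditivity of area and Brownian scaling give $Q\leq\vartheta*Q$, where $\vartheta=\sum_ip_i\delta_{\log(1/r_i)/2}$. There is no dimension drop, so $\dim_{\mathrm H}W(K)=2s$ almost surely. Fatou's lemma then gives $Q(t)\geq e^{-o(t)}$.

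For both attractors, $\overline Q$ is therefore non-increasing and decays subexponentially. Considering the product of these two functions, we find one sequence $t_n\to\infty$ to which Lemma~\ref{lem:renewal} applies for both. Put $\rho_n=e^{-t_n}$ and
\[
 \xi_w=\cL^2(\langle W(S_wK)\rangle_{\rho_n})/A(\rho_n).
\]
By scaling, the lemma and \eqref{eq:kac},
\[
 \E\xi_w=p_w\,\frac{Q(t_n-\frac12\log(1/r_w))}{Q(t_n)}\to p_w,\qquad\limsup_{n\to\infty}\E\xi_w^2\leq2p_w^2.
\]
We have $\xi_w\leq\sum_{|v|=k}\xi_{wv}$, and the expected difference tends to zero. Two terms of the sum are independent unless their cylinder intervals meet. Hence
\[
 \limsup_{n\to\infty}\Var\sum_{|v|=k}\xi_{wv}\leq2(\mu\times\mu)\{(t,t'):|t-t'|\leq2\max_ir_i^k\}.
\]
This tends to zero as $k\to\infty$, since $\mu$ has no atoms. So $\xi_w\to p_w$ in $L^1$. Along a subsequence, the convergence is almost sure for all words and both attractors.

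For each $k$, normalised area on $\langle W(K)\rangle_{\rho_n}$ is then within $o(1)$, in total variation, of a sum of measures of mass $p_w$ on $\langle W(S_wK)\rangle_{\rho_n}$, $|w|=k$. By uniform continuity of $W$, it converges weakly to $W_*\mu$. The limit of normalised area on $\langle E\rangle_{\rho_n}$, where it exists, is a Borel function of $E$. This is the required map, and the last assertion follows from Corollary~\ref{cor:measures} once we know that $0<\dim_{\mathrm H}\mu_1<1$. The upper bound is $\dim_{\mathrm H}K_1<1$, and the lower bound holds for every self-similar measure other than a point mass.
\end{proof}

\section{The optimal profile criterion}\label{sec:profile}

Let $\mu$ be $s$-Frostman, and let $\Pi(\rho)$ be the average of $|\widehat{W_*\mu}|^2$ over the circle of radius $\rho$.

\begin{lemma}\label{lem:covariance}
For $v\neq v'$,
\[
 e^{3s(v+v')}\bigl|\Cov(\Pi(e^v),\Pi(e^{v'}))\bigr|\leq C|v-v'|^{-s}e^{-|v-v'|}.
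\]
\end{lemma}

\begin{proof}
Let $\rho=e^v<\rho'=e^{v'}$. Let $I$ and $I'$ be intervals whose four endpoints are sampled from $\mu^4$, and put $o=|I\cap I'|$. Computing Gaussian characteristic functions gives
\[
 \Cov(\Pi(\rho),\Pi(\rho'))=\int e^{-(\rho^2|I|+\rho'^2|I'|)/2}\bigl(I_0(\rho\rho'o)-1\bigr)\dd\mu^4.
\]
Here $I_0(x)=\frac1\pi\int_0^\pi e^{x\cos\theta}\dd\theta$ satisfies $0\leq I_0(x)-1\leq Ce^x\min\{x^2,(1+x)^{-1/2}\}$. Only overlapping intervals contribute. The Frostman condition gives
\begin{equation}\label{eq:frostman}
 \sup_t\int(1+\rho^2|t'-t|)^{-\beta}\dd\mu(t')\leq C_\beta\rho^{-2s},\qquad\beta>s.
\end{equation}

Suppose first that $\delta=\rho'/\rho-1\leq3$. The integrand is at most
\[
 Ce^{-\rho^2|I\triangle I'|/2}e^{-\delta^2\rho^2o/2}(1+\rho^2o)^{-1/2}\leq C\delta^{-s}e^{-\rho^2|I\triangle I'|/2}(1+\rho^2o)^{-(1+s)/2}.
\]
The three spacings between the ordered endpoints are $o$ and two numbers with sum $|I\triangle I'|$. Three applications of \eqref{eq:frostman} bound the covariance by $C\delta^{-s}\rho^{-6s}$.

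If $\rho'>4\rho$, then $\rho\rho'o\leq(\rho/\rho')\rho'^2|I'|$, and the integrand is at most $C(\rho/\rho')^2e^{-\rho^2|I|/2-\rho'^2|I'|/8}$. An endpoint of $I'$ lies within $|I|+|I'|$ of each endpoint of $I$. So \eqref{eq:frostman} bounds the covariance by $C(\rho/\rho')^2\rho^{-4s}\rho'^{-2s}=C(\rho/\rho')^{2-s}(\rho\rho')^{-3s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\omega$ be the law of $|t-t'|$ under $\mu_1\times\mu_1$ minus its law under $\mu_2\times\mu_2$. The two expectations of $\Pi(\rho)$ differ by $D(\rho)=\int e^{-\rho^2\tau/2}\dd\omega(\tau)$. Since $\mathbb P(|W_\tau|<r)=1-e^{-r^2/(2\tau)}$, we also have
\begin{equation}\label{eq:E}
 E(r):=4r^{2s}\Delta^*(\log(1/r))=\int q\Bigl(\frac{r^2}{2\tau}\Bigr)\dd\omega(\tau),\qquad q(x)=3-4e^{-x}+e^{-4x}.
\end{equation}

Suppose that the laws are not singular, and let $\phi\in L^2(\R)$ have compact support. By Lemma~\ref{lem:covariance} and Young's inequality, $\int\phi(v)e^{3sv}\Pi(e^v)\dd v$ has variance at most $C\|\phi\|_2^2$ under both laws. By \eqref{eq:common}, both its expectations lie within $C\|\phi\|_2$ of its $\Lambda$-mean. Duality gives
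\[
 \int_0^\infty D(\rho)^2\rho^{6s-1}\dd\rho<\infty.
\]
As $D$ is bounded, the Mellin transform $\widetilde D(z)=\int_0^\infty D(\rho)\rho^{2z-1}\dd\rho$ belongs to the Hardy space $H^2$ of the strip $s/2<\Re z<3s/2$. For $0<\Re z<s$, Fubini's theorem gives $\widetilde D(z)=2^{z-1}\Gamma(z)\int\tau^{-z}\dd\omega$ and
\[
 \int_0^\infty E(r)r^{-2z-1}\dd r=2^{-z-1}(4^z-4)\Gamma(-z)\int\tau^{-z}\dd\omega=(1-4^{1-z})\frac{\Gamma(-z)}{\Gamma(z)}\,\widetilde D(z).
\]
The multiplier is holomorphic on the strip, because its first factor cancels the pole at $z=1$. It is bounded there by Stirling's formula. So the transform of $E$ extends to an element of the same Hardy space. The Paley--Wiener theorem gives $\int_0^\infty E(r)^2r^{-6s-1}\dd r<\infty$, which means that \eqref{eq:square} fails.

To prove optimality, let $\mu_2$ be the natural measure of the symmetric Cantor set in $[0,1]$ with ratio $\lambda=2^{-1/s}$. It has $2^n$ gaps of length $(1-2\lambda)\lambda^n$ for each $n\geq0$. Multiply these lengths by $1-\eps_n$, where $0\leq\eps_n\leq1/2$, and let $\mu_1$ be the resulting measure. It is a bi-Lipschitz image of $\mu_2$, so both measures are $s$-Ahlfors regular.

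Both supports are Lebesgue null. At a point of either support, $W$ is therefore almost surely the sum of its increments over the gaps to the left. Hence $W_*\mu_1$ and $W_*\mu_2$ are the same measurable function of the respective independent gap increments. By Kakutani's theorem~\cite{Kak}, their laws are equivalent if $\sum_n2^n\eps_n^2<\infty$.

All distances have been shortened and $q'>0$ on $(0,\infty)$, so every pair of points contributes non-negatively to \eqref{eq:E}. The pairs first separated by a gap of generation $n$ have mass $2^{-n-1}$. Their distance is comparable to $\lambda^n$ and has decreased by at least $c\eps_n\lambda^n$. Thus $E(r)\geq c2^{-n}\eps_n$ for $\lambda^{n+1}\leq r^2\leq\lambda^n$. This range of scales contributes at least $c2^n\eps_n^2$ to the integral in \eqref{eq:square}. Given any weight tending to infinity, we can choose a summable sequence $(2^n\eps_n^2)$ for which the weighted integral diverges.
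\end{proof}

If only $\eps_0$ is non-zero in this example, then the laws are equivalent and $\Delta(t)\asymp e^{-2(1-s)t}$. So $\Delta^*$ cannot be replaced by $\Delta$ in \eqref{eq:square} when $s\geq2/3$.

\end{document}
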